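\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}

\title[Large conjugacy classes in locally compact groups]{Large conjugacy classes in locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\sleq}{\leqslant}
\newcommand{\sgeq}{\geqslant}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{claim}{Claim}

\begin{document}

\begin{abstract}
Answering a question of Kechris and Rosendal, Wesolek proved that no conjugacy class of a non-trivial locally compact second countable group is comeagre. We show that a non-discrete $\sigma$-compact locally compact group has a whole neighbourhood of the identity in which every conjugacy class is meagre and Haar null, and that no union of fewer than $\cont$ classes is comeagre or co-null. The main steps are that a class of positive measure is always open and that a profinite group has only finitely many open classes. Two examples mark the limits of these results.
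\end{abstract}

\maketitle

\section{Introduction}
We study where a locally compact group can have conjugacy classes that are large in category or in measure. Our starting point is the theorem of P.~Wesolek \cite{W16}, answering a question of A.~Kechris and C.~Rosendal, that a non-trivial locally compact second countable group has no comeagre conjugacy class. In the totally disconnected case he shows that a dense class is meagre and null. Density is essential to his argument: it makes the whole group torsion, so that the theory of compact torsion groups applies. We obtain results that assume no density.

The first says that measure and category agree on conjugacy classes. Throughout, $G^\circ$ is the identity component of $G$.

\begin{thm}\label{dichotomy}
Let $G$ be a $\sigma$-compact locally compact group and $g\in G$. The following are equivalent:
\begin{enumerate}
\item $g^G$ is open.
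\item $g^G$ is non-meagre.
\item $g^G$ is non-null.
\end{enumerate}
When these hold, $g^G$ is a union of cosets of $G^\circ$.
\end{thm}

This was proved in \cite[Corollary 3.4]{W16} when $G$ is totally disconnected and second countable and $g$ lies in a compact subgroup. The equivalence of (1) and (2) is standard \cite[Corollary 4.6]{AGW08}; the new implication is $(3)\Rightarrow(1)$.

Let $P(G)$ be the set of elements whose image in $G/G^\circ$ lies in a compact subgroup. It is a clopen neighbourhood of $1$, and it contains few open classes.

\begin{thm}\label{locfin}
Let $G$ be a $\sigma$-compact locally compact group. The open conjugacy classes contained in $P(G)$ are closed, and each compact subset of $G$ meets only finitely many of them. In particular, if $G/G^\circ$ is compact, then all but finitely many conjugacy classes of $G$ are meagre and null.
\end{thm}

From this we deduce our two strengthenings of Wesolek's theorem.

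\begin{thm}\label{main}
A non-discrete $\sigma$-compact locally compact group has a clopen conjugation invariant neighbourhood of $1$ in which every conjugacy class is meagre and null.
\end{thm}

\begin{thm}\label{continuum}
Let $G$ be a non-discrete locally compact group which is a union of fewer than $\cont$ compact sets. There is an open neighbourhood $\Omega$ of $1$ such that every Borel subset of $\Omega$ which is non-meagre or non-null meets at least $\cont$ conjugacy classes of $G$. In particular, no union of fewer than $\cont$ conjugacy classes is comeagre or co-null.
\end{thm}

Thus a non-discrete locally compact second countable group has exactly $\cont$ conjugacy classes. The closest earlier results on the number of classes concern compact and almost connected groups. A.~Jaikin-Zapirain and N.~Nikolov \cite{JN19} proved that an infinite compact group has uncountably many classes, and J.~S.~Wilson \cite{Wi22} obtained lower bounds of $\cont$ in profinite groups. R.~Prakash and R.~Shah \cite[Theorem 4.4]{PS26} proved that an almost connected locally compact group with $G^\circ\neq\{1\}$ has infinitely many classes.

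Theorem~\ref{dichotomy} rests on a divisibility lemma for finite groups and its analogue for Lie groups. Theorem~\ref{locfin} combines Wesolek's description of the open classes of a profinite group with theorems of E.~Khukhro and A.~Shalev on small centralizers.

We also give two examples. The first is a totally disconnected locally compact second countable group with an open conjugacy class that is not closed; it shows that both conclusions of Theorem~\ref{locfin} can fail outside $P(G)$. The second is a non-discrete locally compact group with exactly three conjugacy classes; it shows that the cardinal in the hypothesis of Theorem~\ref{continuum} is optimal.

\section{Preliminaries}
Topological groups are Hausdorff. We put $g^A:=\{aga^{-1}\mid a\in A\}$, and when $A$ is a subgroup we call this the \emph{$A$-class} of $g$. The notation $N\trianglelefteq_oU$ means that $N$ is an open normal subgroup of $U$. Null sets are taken with respect to Haar measure, and $\mu$ denotes the Haar probability measure of a compact group.

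\subsection{Locally compact groups}
A locally compact group $H$ is \emph{almost connected} if $H/H^\circ$ is compact. Such a group is $\sigma$-compact. By van Dantzig's theorem, every locally compact group $G$ has open almost connected subgroups, and $P(G)$ is their union.

\begin{fact}[Gleason, Yamabe; see \cite{MZ55}]\label{yamabe}
If $H$ is almost connected, the compact normal subgroups $K$ with $H/K$ Lie form a family which is closed under finite intersections and has trivial intersection. A connected locally compact group has a largest compact normal subgroup, and the quotient by it is Lie. A locally compact group with a continuous injective homomorphism to a Lie group is Lie.
\end{fact}

\begin{fact}[Willis \cite{Wi95}]\label{willis}
If $G$ is totally disconnected and locally compact, then $P(G)$ is closed.
\end{fact}

Passing to $G/G^\circ$, we see that $P(G)$ is clopen in every locally compact group.

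\begin{fact}[Borel, Mostow {\cite[Theorem 4.5]{BM55}}]\label{bm}
A finite dimensional real Lie algebra which has an automorphism without the eigenvalue $1$ is solvable.
\end{fact}

The cited theorem treats semisimple automorphisms, and the general case follows by taking semisimple parts. We also use the following observation from \cite[Lemma 3.3]{W16}.

\begin{lem}\label{opensub}
If $G$ is $\sigma$-compact and locally compact and $g^G$ is non-null, then $g^O$ is non-null for every open subgroup $O$ of $G$.
\end{lem}
\begin{proof}
Since $O$ has countable index, $g^G$ is a countable union of conjugates of $g^O$. Conjugation preserves null sets.
\end{proof}

\subsection{Finite and profinite groups}
The next two lemmas adapt the argument of \cite[Theorem 3.2]{W16}.

\begin{lem}\label{stable}
Let $X$ be a closed subset of a profinite group $U$. If $\mu(XW)$ takes only finitely many values as $W$ runs through a basis at $1$ of open normal subgroups, then $X$ is open.
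\end{lem}
\begin{proof}
Choose $W_0$ in the basis with $\mu(XW_0)$ least. For $W\sleq W_0$ in the basis, the clopen sets $XW\subseteq XW_0$ have the same measure and so are equal. Hence $X=\bigcap_W XW=XW_0$.
\end{proof}

For $U$ profinite, $x\in U$, and $K$ a closed subgroup normalized by $x$, put
\[
c_K(x):=\sup\{|C_{KN/N}(xN)|\mid N\trianglelefteq_oU\}.
\]
Clearly $|C_K(x)|\sleq c_K(x)$ when the latter is finite, and $c_M(x)\sleq c_K(x)$ for closed $M\sleq K$ normalized by $x$.

\begin{lem}\label{cent}
The number $|C_{KN/N}(xN)|$ does not decrease as $N$ shrinks. The class $x^K$ is open in $Kx$ if and only if $c_K(x)<\infty$, and $x^K=Kx$ if $c_K(x)=1$.
\end{lem}
\begin{proof}
The set $X:=x^Kx^{-1}$ is closed in $K$. By the orbit-stabilizer theorem, $X(K\cap N)$ has measure $1/|C_{KN/N}(xN)|$ in $K$. This gives the first assertion. It also shows that $c_K(x)\sleq 1/\mu(X)$ if $X$ is open and that $X$ is dense if $c_K(x)=1$. If $c_K(x)<\infty$, then $X$ is open by Lemma~\ref{stable}.
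\end{proof}

We need two deep theorems on finite groups. The first builds on a theorem of B.~Hartley \cite{Ha92} and so depends on the classification of finite simple groups.

\begin{thm}[Khukhro {\cite[Corollary 1.2]{Kh25}}]\label{khukhro}
A finite group with an element whose centralizer has order $m$ has a solvable subgroup whose index and Fitting height are bounded in terms of $m$.
\end{thm}

\begin{thm}[Shalev \cite{Sh93}]\label{shalev}
If a finite $p$-group has an automorphism of order $p^k$ with exactly $p^n$ fixed points, then its derived length is bounded in terms of $p$, $k$, and $n$.
\end{thm}

\section{Non-null conjugacy classes}
In this section $G$ is a $\sigma$-compact locally compact group and $g\in G$ is fixed. Put
\[
\alpha(x):=gxg^{-1}\quad\text{and}\quad\tau(x):=x^{-1}\alpha(x),
\]
so that $g^O=\tau(O)g$ for every subgroup $O$. The difficulty is that $\alpha$ need not preserve small subgroups, so it need not act on the finite or Lie groups which approximate $G$. We therefore treat $x\mapsto x$ and $x\mapsto\alpha(x)$ as two separate homomorphisms into such a group.

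\begin{lem}\label{finite}
Let $Q$ be a finite group and $R\sleq Q\times Q$ a subgroup whose first projection has index $d$ in $Q$. Put $X:=\{a^{-1}b\mid (a,b)\in R\}$. Then $|X|$ divides $d!\,|Q|$.
\end{lem}
\begin{proof}
Let $F$ be the intersection of $R$ with the diagonal. The fibres of the map $(a,b)\mapsto a^{-1}b$ on $R$ are the right cosets of $F$, so $|X|=|R:F|$.

We first treat $d=1$, by induction on $|Q|$. The subgroup $N:=\{a\mid (a,1)\in R\}$ is normal in $Q$, and $NX=X$. If $N\neq\{1\}$, the induction hypothesis for the image of $R$ in $Q/N\times Q/N$ shows that $|X|/|N|$ divides $|Q|/|N|$. If $N=\{1\}$, the second projection of $R$ is injective while the first is surjective. Hence $|R|=|Q|$, and $|X|=|R:F|$ divides $|Q|$.

In general, let $Q_1$ be the first projection of $R$. Let $Q^+\sleq Q_1$ be the group of initial terms of sequences $(q_i)_{i\sgeq0}$ with $(q_i,q_{i+1})\in R$ for all $i$, and put
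\[
R^+:=\{(a,b)\in R\mid b\in Q^+\}.
\]
The first projection of $R^+$ is exactly $Q^+$, and constant sequences show that $F\sleq R^+$. The case $d=1$, applied to $R^+\sleq Q^+\times Q^+$, shows that $|R^+:F|$ divides $|Q^+|$.

The first projection gives $|R:R^+|=r\,|Q_1:Q^+|$ for some positive integer $r$. The second gives $|R:R^+|\sleq|Q:Q^+|$, so $r\sleq d$. The lemma now follows from
\[
\frac{|Q|}{|X|}=\frac{d\,|Q_1|}{|R:R^+|\,|R^+:F|}=\frac{d}{r}\cdot\frac{|Q^+|}{|R^+:F|}.\qedhere
\]
\end{proof}

\begin{lem}\label{td}
If $G$ is totally disconnected and $g^G$ is non-null, then $g^G$ is open.
\end{lem}
\begin{proof}
Fix a compact open subgroup $U$, and put $O:=U\cap\alpha^{-1}(U)$ and $d:=|U:O|$. The set $X:=\tau(O)$ is closed in $U$, and $\mu(X)>0$ by Lemma~\ref{opensub}. For $W\trianglelefteq_oU$, apply Lemma~\ref{finite} to $Q=U/W$ and
\[
R=\{(xW,\alpha(x)W)\mid x\in O\}.
\]
The first projection has index at most $d$, so $d!/\mu(XW)$ is a positive integer. This integer is at most $d!/\mu(X)$, so $X$ is open by Lemma~\ref{stable}. Thus $g^G$ contains the neighbourhood $Xg$ of $g$, and by conjugating we see that $g^G$ is open.
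\end{proof}

We turn to the identity component. The last paragraph of the next proof is the familiar case of twisted conjugacy under an automorphism; compare \cite{PS26}.

\begin{lem}\label{lie}
Let $\pi,\rho:M\to L$ be continuous surjective homomorphisms of connected Lie groups, and put $f(u):=\pi(u)^{-1}\rho(u)$. If $f(M)$ is non-null, then $f(M)=L$.
\end{lem}
\begin{proof}
The map $f$ is the orbit map at $1$ of the right action $l\cdot u=\pi(u)^{-1}l\rho(u)$, so it has constant rank. By Sard's theorem, its differential $d\rho-d\pi$ at $1$ is surjective. We show by induction on $\dim L$ that this condition forces $f(M)=L$. Lifting to universal covers, we may assume that $L$ is simply connected.

The group $N:=\pi((\ker\rho)^\circ)$ is a connected normal Lie subgroup of $L$, and it is closed because $L$ is simply connected. For $w\in\ker\rho$ we have $f(uw)=\pi(w)^{-1}f(u)$, so $Nf(M)=f(M)$. If $N\neq\{1\}$, the induction hypothesis for $L/N$ finishes the proof.

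If $N=\{1\}$, then $\ker d\rho\subseteq\ker d\pi$, and these kernels have the same dimension. Hence $\rho=\beta\circ\pi$ for an automorphism $\beta$ of $L$, and $d\beta-1$ is invertible. By Fact~\ref{bm}, $L$ is solvable. As $L$ is simply connected, its derived series $(L_i)$ consists of closed subgroups, and each $L_i/L_{i+1}$ is a vector group on which $\beta-1$ is invertible. For $x\in L_i$ we can therefore find $l\in L_i$ with $l^{-1}x\beta(l)\in L_{i+1}$. Descending the series, we find that every element of $L$ lies in the orbit of $1$.
\end{proof}

\begin{lem}\label{connected}
If $g^G$ is non-null, then $g^{G^\circ}=G^\circ g$.
\end{lem}
\begin{proof}
Fix an open almost connected subgroup $H$, and let $\mathcal K$ be the family of compact normal subgroups $K$ of $H$ with $H/K$ Lie. Take $K\in\mathcal K$, and put $H':=H\cap\alpha^{-1}(H)$ and $K':=K\cap\alpha^{-1}(K)$. The map $x\mapsto(xK,\alpha(x)K)$ induces an injection $H'/K'\to H/K\times H/K$, so $H'/K'$ is Lie. The identity components of $H'/K'$ and $H/K$ are
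\[
M:=G^\circ K'/K'\quad\text{and}\quad L:=G^\circ K/K.
\]
In particular, $G^\circ K'$ and $G^\circ K$ are open in $G$.

Define surjective homomorphisms $\pi,\rho:M\to L$ by $\pi(xK')=xK$ and $\rho(xK')=\alpha(x)K$. By Lemma~\ref{opensub}, $\tau(G^\circ K')$ is non-null, and hence so is its image $\{\pi(u)^{-1}\rho(u)\mid u\in M\}$ in $L$. Lemma~\ref{lie} shows that this image is $L$. Therefore
\begin{equation}\label{approx}
G^\circ=\tau(G^\circ)(K\cap G^\circ)\quad\text{for every }K\in\mathcal K.
\end{equation}

To pass to the limit, we need compactness. Let $B$ be the largest compact normal subgroup of $G^\circ$. It is $\alpha$-invariant and contains each $K\cap G^\circ$. By \eqref{approx}, $\tau$ induces a surjection $\bar\tau$ of the connected Lie group $E:=G^\circ/B$ onto itself. This is an orbit map for a transitive action of $E$ on a manifold of the same dimension, so it is a covering map. Its degree is the index of the image of an injective endomorphism of the finitely generated abelian group $\pi_1(E)$. Thus $\bar\tau$ has finite fibres.

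Now fix $y\in G^\circ$. For $K\in\mathcal K$, the set $S_K:=\{x\in G^\circ\mid\tau(x)\in yK\}$ is closed, and it is non-empty by \eqref{approx}. Its image in $E$ lies in the finite set $\bar\tau^{-1}(yB)$, so $S_K$ is compact. By Fact~\ref{yamabe}, the sets $S_K$ have a common point $x$, and $\tau(x)=y$. Hence $\tau(G^\circ)=G^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
A non-empty open set is non-meagre and non-null. If $g^G$ is non-meagre, then, being a countable union of compact sets, it has an interior point, and so it is open.

Suppose $g^G$ is non-null. By Lemma~\ref{connected}, $g^G$ is the full preimage of a conjugacy class of $G/G^\circ$. That class is non-null, since the preimage of a null set is null, and it is therefore open by Lemma~\ref{td}. Hence $g^G$ is open.
\end{proof}

\section{Open conjugacy classes}
We now count open classes, beginning with profinite groups. Let $K$ be a closed normal subgroup of a profinite group $U$. Call $x\in U$ \emph{$K$-regular} if $x$ has finite order and $x^K$ is open in $Kx$. Say that $K$ is \emph{tame in $U$} if each coset of $K$ contains only finitely many $K$-classes of $K$-regular elements.

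\begin{lem}\label{ext}
Let $M\sleq K$ be closed normal subgroups of a profinite group $U$.
\begin{enumerate}
\item If $M$ is tame in $U$ and $K/M$ is tame in $U/M$, then $K$ is tame in $U$.
\item If $K$ is solvable, then $K$ is tame in $U$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $x$ is $K$-regular, then $xM$ is $K/M$-regular, and $x$ is $M$-regular by Lemma~\ref{cent}. Fix a coset of $K$. Since $K/M$ is tame, its $K$-regular elements can be conjugated by $K$ into finitely many cosets of $M$. Since $M$ is tame, they then fall into finitely many $M$-classes.

(2) By (1) and the closed derived series, we may assume $K$ is abelian. Then $A:=\{kxk^{-1}x^{-1}\mid k\in K\}$ is a subgroup depending only on the coset $Kx$, and the $K$-classes in $Kx$ are the cosets of $A$ in $Kx$. If one of them is open, then $A$ has finite index in $K$.
\end{proof}

\begin{lem}\label{nilp}
Every closed normal pronilpotent subgroup $K$ of a profinite group $U$ is tame in $U$.
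\end{lem}
\begin{proof}
It suffices to consider a coset $Kx$ with $x$ $K$-regular.

Suppose first that $K$ is pro-$p$. For an element $y$ of finite order, write $y'$ for its $p'$-part. The closed subgroup $M:=C_K(x')$ is normalized by $x$. On each finite $p$-group $MN/N$ with $N\trianglelefteq_oU$, the element $x$ induces an automorphism of $p$-power order at most $|x|$ with at most $c_K(x)$ fixed points. By Theorem~\ref{shalev}, these groups have bounded derived length. Hence $M$ is solvable, and $M$ is tame in $M\langle x\rangle$ by Lemma~\ref{ext}.

Let $y\in Kx$ be $K$-regular. Then $Ky'=Kx'$, and $\langle y'\rangle$ and $\langle x'\rangle$ are both complements to $K$ in $K\langle x'\rangle$. By the profinite Schur--Zassenhaus theorem \cite{RZ10}, an element of $K$ conjugates $\langle y'\rangle$ to $\langle x'\rangle$, and it must take $y'$ to $x'$. After this conjugation, both $x$ and $y$ commute with $x'$, so $y\in Mx$. Moreover, $y$ is $M$-regular by Lemma~\ref{cent}. As $M$ is tame in $M\langle x\rangle$, there are only finitely many possibilities for $y^K$.

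In general, write $K=\prod_pK_p$ as the product of its Sylow subgroups. If $c_{K_p}(x)>1$ for $r$ distinct primes $p$, then taking $N$ small in Lemma~\ref{cent} gives $c_K(x)\sgeq2^r$. So the set $S$ of such primes is finite. Put $K_S:=\prod_{p\in S}K_p$ and $J:=\prod_{p\notin S}K_p$. We have $c_J(x)=1$, and hence $x^J=Jx$. Since $J$ commutes with $K_S$, every element of $Kx=K_SJx$ is $J$-conjugate to an element of $K_Sx$. Now $K_S$ is tame in $U$ by the pro-$p$ case and Lemma~\ref{ext}, and $K$-regular elements are $K_S$-regular. The lemma follows.
\end{proof}

\begin{thm}\label{profinite}
A profinite group has only finitely many open conjugacy classes.
\end{thm}
\begin{proof}
We may suppose that the profinite group $U$ has an open class $g^U$. By Lemma~\ref{cent}, the centralizers $C_{U/N}(gN)$ for $N\trianglelefteq_oU$ have bounded order. Apply Theorem~\ref{khukhro} and take normal cores. We obtain $h$ and $j$ such that, for every $N$, the $h$-th term $F_h(U/N)$ of the Fitting series has index at most $j$.

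The preimages of the groups $F_h(U/N)$ in $U$ decrease as $N$ shrinks. Having bounded index, they all equal one open normal subgroup $V$ once $N$ is small enough. Put $V_0:=V$, and let $V_{i+1}$ be the smallest closed normal subgroup of $V_i$ with pronilpotent quotient. These subgroups are normal in $U$, and by induction $V_iN/N\sleq F_{h-i}(U/N)$ for $i\sleq h$ and all small $N$. Thus $V_h=\{1\}$, and $V$ is tame in $U$ by Lemmas~\ref{ext} and~\ref{nilp}.

If $x^U$ is open, then $c_U(x)<\infty$, so $x$ has finite order and is $V$-regular. Since $V$ has finitely many cosets, these elements lie in finitely many classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{locfin}]
Let $H$ be an open almost connected subgroup of $G$, and suppose $x\in H$ has $x^G$ open. By Lemma~\ref{opensub}, $x^H$ is non-null. Theorem~\ref{dichotomy} then shows that $x^H$ is the preimage of an open class of the profinite group $H/H^\circ$. Such classes are closed, and there are finitely many of them by Theorem~\ref{profinite}. Therefore $H$ meets only finitely many open classes of $G$, each in a closed set.

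The subgroups $H$ together with $G\setminus P(G)$ form an open cover of $G$, so the first assertion follows. If $G/G^\circ$ is compact, take $H=G$ and apply Theorem~\ref{dichotomy}.
\end{proof}

\subsection{An open class which is not closed}
We define finite sets $\Omega_k$ and primes $q_k$ recursively, starting from $|\Omega_0|=2$ and $q_0=2$. Put
\[
H_k:=\Sym(\Omega_k)\times\Z\quad\text{and}\quad m_k:=q_k\cdot|\Omega_k|!.
\]
The two coordinates of $h\in H_k$ are its \emph{permutation} and its \emph{degree} $\deg h$. By Dirichlet's theorem, choose a prime $q_{k+1}>m_k$ with $q_{k+1}\equiv1\pmod{q_k}$, and fix $\lambda_k\in\F_{q_{k+1}}^\times$ of order $q_k$. Let $V_k$ be the permutation module $\F_{q_{k+1}}^{\Omega_k}$, on which we let $(\sigma,z)\in H_k$ act as $\lambda_k^z\sigma$. The group $V_k\rtimes H_k$ acts on
\[
\Omega_{k+1}:=V_k\times\Z/m_k\Z\quad\text{by}\quad vh\cdot(w,j):=(v+h\cdot w,\ j+\deg h).
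\]
Its elements of degree $0$ act faithfully. So this action and the degree together identify $V_k\rtimes H_k$ with a subgroup of $H_{k+1}$.

For $n\sgeq k$, define $G_{k,n}\sleq H_n$ by $G_{k,k}:=H_k$ and $G_{k,n+1}:=V_n\rtimes G_{k,n}$. Let $G_k$ be the inverse limit of the discrete groups $G_{k,n}$ along the projections $G_{k,n+1}\to G_{k,n}$, and write $x_n\in H_n$ for the $n$-th coordinate of $x\in G_k$. The kernel $N_k$ of $x\mapsto x_k$ is profinite, and the constant sequences form a copy of $H_k$ with $G_k=N_k\rtimes H_k$.

Forgetting the $k$-th coordinate identifies $G_k$ with the open subgroup $N_{k+1}\rtimes(V_k\rtimes H_k)$ of $G_{k+1}$, compatibly with $H_k\sleq H_{k+1}$. Thus $G:=\bigcup_kG_k$ is a totally disconnected locally compact second countable group in which the $N_k$ form a basis at $1$ and $N_k/N_{k+1}\simeq V_k$. The degree extends to a continuous homomorphism $G\to\Z$. For $x\in G$ we have $x\in N_nx_n$ for all large $n$, so $x_n\to x$.

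\begin{claim}
The clopen set $D:=\deg^{-1}(1)$ contains an open conjugacy class $C$ of $G$ which is dense in $D$ but not equal to $D$.
\end{claim}
\begin{proof}
If $h\in H_k$ has degree $1$, then all its cycles on $\Omega_{k+1}$ have length exactly $m_k$. Any two such elements are therefore conjugate in $H_{k+1}$. So the degree $1$ elements of $\bigcup_kH_k$ lie in a single class $C$ of $G$, and $C$ is dense in $D$.

Take such an $h\in H_k$ and let $n>k$. The permutation of $h$ in $H_n$ has order $m_{n-1}$, which is prime to $q_n$. Hence $h^{m_{n-1}}$ acts on $V_n$ as a scalar other than $1$, and $h$ fixes no non-zero vector of $V_n$. It follows that $h$ has no non-trivial fixed point in any of the finite groups $N_{k+1}/N_n$, so the map $u\mapsto uhu^{-1}h^{-1}$ is bijective on each of them. By compactness, $h^{N_{k+1}}=N_{k+1}h$. Thus $C$ is open.

We next build $y\in D\cap G_0$ such that $q_n$ divides the order of the permutation of $y_n\in H_n$ for every $n$. Let $y_0$ have degree $1$ and non-trivial permutation. Given $y_n=(\sigma,1)$, some cycle of $\sigma$ has length divisible by $q_n$, so $\lambda_n^{-1}$ is an eigenvalue of $\sigma$ on $V_n$. Hence $y_n$ fixes some non-zero $v\in V_n$, and we put $y_{n+1}:=vy_n$. Then $y_{n+1}^{m_n}$ acts on $\Omega_{n+1}$ as translation by $m_nv$, which has order $q_{n+1}$. This completes the recursion.

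If $y$ were conjugate to $h$, then $y_n$ would be conjugate to $h$ in $H_n$ for all large $n$. The orders of their permutations rule this out, so $y\notin C$.
\end{proof}

Local finiteness also fails outside $P(G)$, already in the profinite-by-cyclic group $G_0$. The $G_0$-classes of the elements $y_n$ are open, and they are compact because the degree $0$ subgroup of $G_0$ is transitive on each. They are contained in $C$, while $y_n\to y\notin C$. So the compact set $D\cap G_0$ contains infinitely many open classes of $G_0$.

\section{The non-existence of large classes near the identity}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be the group, and let $Z$ be the union of the open classes contained in $P(G)$. By Theorem~\ref{locfin}, $Z$ is a locally finite union of clopen sets, so it is clopen. As $G$ is non-discrete, $1\notin Z$. Hence $P(G)\setminus Z$ is a clopen conjugation invariant neighbourhood of $1$. By Theorem~\ref{dichotomy}, every class in it is meagre and null.
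\end{proof}

The passage to $\cont$ classes is a Cantor scheme argument of the kind introduced by J.~Mycielski \cite{My64}. We give the details since our groups need not be metrizable.

\begin{proof}[Proof of Theorem~\ref{continuum}]
Fix an open almost connected subgroup $H$ of $G$. It is non-discrete and $\sigma$-compact; let $\Omega$ be the neighbourhood of $1$ which Theorem~\ref{main} provides for $H$. Let $A\subseteq\Omega$ be Borel.

If $A$ is non-meagre, let $Y\subseteq\Omega$ be a non-empty open set in which $A$ is comeagre. If instead $A$ is non-null, take a non-null compact subset of $A$, and let $Y$ be the support of the restriction of Haar measure to that subset. In either case, $Y$ is a non-empty locally compact space, $A\supseteq\bigcap_{n\in\N}D_n$ for some dense open subsets $D_n$ of $Y$, and no $H$-class contains a non-empty open subset of $Y$.

Write $H$ as an increasing union of compact sets $K_n$. Each relation
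\[
R_n:=\{(x,y)\in Y\times Y\mid y\in x^{K_n}\}
\]
is closed and has empty interior. We may therefore choose non-empty open sets $O_s\subseteq Y$ with compact closure in $Y$, indexed by finite binary strings, such that
\begin{enumerate}
\item the closures of $O_{s0}$ and $O_{s1}$ lie in $O_s\cap D_{|s|}$, and
\item $(O_s\times O_t)\cap R_n=\emptyset$ whenever $s\neq t$ both have length $n$.
\end{enumerate}
Indeed, at each level we first arrange (1) and then shrink the sets once for each of the finitely many pairs in (2). By compactness, the sets along each infinite branch have a common point, and this point lies in $A$. Points on different branches are not $H$-conjugate, by (2). Thus $A$ meets at least $\cont$ $H$-classes.

A compact set meets finitely many cosets of $H$, so $|G:H|<\cont$. Each conjugacy class of $G$ is a union of at most $|G:H|$ $H$-classes, and a product of two cardinals below $\cont$ is again below $\cont$. Hence $A$ meets at least $\cont$ classes of $G$.

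Finally, a comeagre or co-null subset of $G$ contains a Borel subset of $\Omega$ which is non-meagre or non-null, respectively. This gives the last assertion.
\end{proof}

\subsection{A non-discrete group with three conjugacy classes}
We adapt the classical construction of G.~Higman, B.~H.~Neumann, and H.~Neumann \cite{HNN49}. Let $U:=(\Z/2\Z)^\N$. Call an abstract group $\Gamma\sgeq U$ of cardinality $\cont$ \emph{admissible} if each of its elements has order $1$, $2$, or $\infty$ and centralizes some open subgroup of $U$. The group $U$ itself is admissible.

Let $\Gamma$ be admissible, and let $x,y\in\Gamma\setminus\{1\}$ have the same order. Choose an open subgroup $W$ of $U$ which is centralized by $x$ and $y$ and contains neither. Then $\langle x,W\rangle=\langle x\rangle\times W$ and $\langle y,W\rangle=\langle y\rangle\times W$, so there is an isomorphism between these groups which fixes $W$ pointwise and takes $x$ to $y$. Form the HNN extension of $\Gamma$ with one stable letter realizing this isomorphism for each such pair $(x,y)$. Its torsion elements are conjugate into $\Gamma$, and it is generated by elements which centralize open subgroups of $U$. It is thus admissible.

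Iterate this construction starting from $U$, and let $G$ be the union of the resulting sequence of groups. Then $G$ is admissible. Since every element centralizes an open subgroup of $U$, there is a group topology on $G$ in which $U$, with its given topology, is a compact open subgroup.

So $G$ is non-discrete, locally compact, metrizable, and a union of $\cont$ compact sets. Its conjugacy classes are $\{1\}$, the set of involutions, and the set of elements of infinite order. The class of involutions contains $U\setminus\{1\}$, so it is open and has $1$ in its closure. The conclusions of Theorems~\ref{main} and~\ref{continuum} therefore both fail for $G$.

\begin{rmk}
In a discrete group the only comeagre or co-null set is the whole group. Theorem~\ref{continuum} thus excludes a comeagre or co-null conjugacy class in every non-trivial locally compact group covered by fewer than $\cont$ compact sets. We do not know whether this particular consequence holds with no covering hypothesis. The last example does not decide the question, since it has two open classes.
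\end{rmk}

\end{document}
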